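# Repairing Reed–Solomon codes with one Frobenius identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dau and Milenkovic proved that a Reed–Solomon code over $\mathbb F_{q^t}$ with at least $q^s$ parities can repair an erased symbol by downloading $t-s$ elements of $\mathbb F_q$ from each surviving node. For full-length codes with exactly $q^s$ parities, this is optimal among linear schemes. We give a short proof from first principles. Repair follows from a single identity, which is a sum of Frobenius powers of ordinary parity checks. Optimality follows by applying the known counting argument directly to the decoder. Neither part uses traces, dual bases, or the Guruswami–Wootters characterization of linear repair.

## 1. The theorem and its known proofs

Let $B=\mathbb F_q$ and $F=\mathbb F_{q^t}$. Let $A\subseteq F$ have $n$ elements, let $1\le k<n$, and put $r=n-k$. In the code $\mathrm{RS}(A,k)$, node $\alpha\in A$ stores $f(\alpha)$, where $f\in F[x]$ and $\deg f<k$. One node is erased, and the others are called *helpers*.

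In a *linear repair scheme* over a subfield $K\subseteq F$, each helper $\alpha$ sends a vector in $K^{b_\alpha}$ that depends $K$-linearly on its symbol. From these messages, a $K$-linear decoder must return the erased symbol, for every $f$. The *bandwidth* is $\sum_\alpha b_\alpha\log_2|K|$ bits.

**Theorem (Dau–Milenkovic [1]).** *Let $0\le s<t$.*

**(a)** *If $r\ge q^s$, then every node has a linear repair scheme over $B$ in which each helper sends $t-s$ elements of $B$. Its bandwidth is $(n-1)(t-s)\log_2q$ bits.*

**(b)** *If $n=q^t$ and $r=q^s$, then no linear repair scheme, over any subfield of $F$, has smaller bandwidth.*

### Previous proofs

Guruswami and Wootters [2] obtained the case in which $t-s$ divides $t$. They also characterized linear repair schemes over $B$ as families of $t$ dual codewords satisfying certain rank conditions.

The simplest proof of (a) known to me is Construction III of [1], repeated in the journal version [3]. It has four steps:

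1. Build $t$ check polynomials from a subspace polynomial and a basis of $F$.
2. Show that their values have rank $t$ at the erased point and rank at most $t-s$ at each helper.
3. Take traces of the $t$ check equations, and express each helper's $t$ traces through $t-s$ of them.
4. Reassemble the erased symbol using a trace-dual basis.

Later treatments and extensions keep this framework [4, 5, 6].

The proof of (b) in [1, 3] follows [2]. It converts an arbitrary scheme into dual codewords by the characterization theorem, counts their zeros, and applies convexity. Wu [7] and Zhang, Li and Hu [8] recently gave related bounds for MDS array codes. In [8] the count is a Plotkin bound for an auxiliary code, which is built from the parity-check description of the scheme.

### What is new

The theorem is not new. The contribution is a simpler proof.

For (a), all four steps above are replaced by one identity. For a full-length code with $f(0)$ erased, it reads

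$$
f(0)^{q^s}=-\sum_{\alpha\ne0}\ \prod_{w\in W}\bigl(f(\alpha)-w\alpha\bigr),
$$

where $W$ is any $s$-dimensional $B$-subspace of $F$. The term of helper $\alpha$ depends only on the coset $f(\alpha)+\alpha W$, and there are $q^{t-s}$ such cosets. The formula therefore displays the messages, their size, and the decoder. To my knowledge, this proof has not appeared before.

For (b), the count and the use of convexity are those of [1, 2]. The simplification is smaller: the passage to dual codewords is replaced by running the decoder on one polynomial.

Sections 2 and 3 contain the entire proof, including the two classical facts it shares with earlier proofs. Section 4 is a supplement that recovers the particular constructions named in [1] and that paper's rounded lower bound.

Translating the variable preserves degrees, so **we assume throughout that the erased point is $0\in A$.** We use the convention $0^0=1$.

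## 2. Proof of (a)

**Parity checks.** Put $c_\alpha=f(\alpha)\big/\prod_{\beta\in A\setminus\{\alpha\}}(\alpha-\beta)$, a fixed nonzero multiple of $f(\alpha)$. Then

$$
\sum_{\alpha\in A}c_\alpha\alpha^j=0\qquad(0\le j<r). \tag{1}
$$

Indeed, by Lagrange interpolation the sum is the coefficient of $x^{n-1}$ in $x^jf(x)$, and this polynomial has degree at most $n-2$.

**The subspace polynomial** (classical; see Ore [9]). Let $W\subseteq F$ be any $B$-subspace of dimension $s$. Then

$$
L_W(y):=\prod_{w\in W}(y-w)=\sum_{i=0}^s a_i\,y^{q^i} \tag{2}
$$

for some $a_i\in F$. To see this, choose $a_0,\dots,a_s$, not all zero, so that the right side vanishes on a basis of $W$. This is a system of $s$ homogeneous linear equations in $s+1$ unknowns. The right side is $B$-linear, so it vanishes at all $q^s$ points of $W$. Its degree is at most $q^s$, so after rescaling it equals the product.

**The identity.** Homogenize (2):

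$$
H(y,x):=\prod_{w\in W}(y-wx)=\sum_{i=0}^s a_i\,y^{q^i}x^{q^s-q^i}.
$$

Since taking $q^i$-th powers is additive and $q^s\le r$, equation (1) gives

$$
\boxed{\ \sum_{\alpha\in A}H(c_\alpha,\alpha)=\sum_{i=0}^s a_i\Bigl(\sum_{\alpha\in A}c_\alpha\,\alpha^{q^{s-i}-1}\Bigr)^{q^i}=0.\ } \tag{3}
$$

For $\alpha\neq0$, the map $y\mapsto H(y,\alpha)$ is $B$-linear with kernel $\alpha W$. Its image has dimension $t-s$, so helper $\alpha$ can send $H(c_\alpha,\alpha)$ as $t-s$ coordinates over $B$.

By (3), the values sent add up to $-H(c_0,0)=-c_0^{q^s}$. The map $y\mapsto y^{q^s}$ is a $B$-linear bijection of $F$, so the decoder obtains $c_0$, and hence $f(0)$, linearly. ∎

*Example.* Take $A=F=\mathbb F_{2^t}$ with $t\ge2$, $r=2$ and $W=\{0,1\}$. Here $c_\alpha=f(\alpha)$, and (3) says

$$
\sum_{\alpha\in F} f(\alpha)\bigl(f(\alpha)+\alpha\bigr)=\Bigl(\sum_{\alpha\in F} f(\alpha)\Bigr)^2+\sum_{\alpha\in F}\alpha f(\alpha)=0.
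$$

The term at $0$ is $f(0)^2$. Each helper saves one bit because it need not distinguish $f(\alpha)$ from $f(\alpha)+\alpha$.

## 3. Proof of (b)

Consider a linear scheme over a subfield $K$. The decoder is linear, so its output is a sum of contributions from the individual helpers:

$$
f(0)=\sum_{\alpha\in A\setminus\{0\}}D_\alpha\bigl(f(\alpha)\bigr)\qquad(\deg f<k). \tag{4}
$$

Here $D_\alpha\colon F\to F$ is $K$-linear and factors through the message of helper $\alpha$. That helper therefore sends at least $\log_2|D_\alpha(F)|$ bits.

There are $|F|$ linear functionals $\varphi\colon F\to K$. Say that $\varphi$ *ignores* helper $\alpha$ if it vanishes on $D_\alpha(F)$. Helper $\alpha$ is ignored by exactly $N_\alpha=|F|/|D_\alpha(F)|$ functionals.

A nonzero $\varphi$ cannot ignore $r$ helpers. Suppose it does, and let $S$ be the set of the other $k-1$ helpers. Choose $z$ with $\varphi(z)\neq0$, and take $f(x)=z\prod_{\beta\in S}(1-x/\beta)$. Every helper either is ignored or stores $0$. Applying $\varphi$ to (4) gives $\varphi(z)=0$, a contradiction.

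The zero functional ignores all $n-1$ helpers. Counting the pairs $(\varphi,\alpha)$ in which $\varphi$ ignores $\alpha$ gives

$$
\sum_{\alpha\ne0}N_\alpha\le(n-1)+(r-1)(|F|-1). \tag{5}
$$

When $n=|F|$, this says that the arithmetic mean of the $N_\alpha$ is at most $r$. So their geometric mean is also at most $r$, and the bandwidth is at least

$$
\sum_{\alpha\neq0}\log_2\frac{|F|}{N_\alpha}\ \ge\ (n-1)\log_2\frac{|F|}{r}\ =\ (n-1)(t-s)\log_2q. \qquad ∎
$$

## 4. Supplement: the specific statements of Dau and Milenkovic

Theorems 3 and 4 of [1] state (a) for particular check polynomials $g_1,\dots,g_t$. Repairing with these polynomials means that helper $\alpha$ communicates $T_\alpha(c_\alpha)$, where

$$
T_\alpha(y)=\bigl(\operatorname{Tr}(g_i(\alpha)y)\bigr)_{i=1}^t,\qquad \operatorname{Tr}=\operatorname{Tr}_{F/B}.
$$

This costs $\operatorname{rank}T_\alpha$ elements of $B$. We show that these exact downloads suffice and have the claimed size. Traces enter only because the downloads are defined by them.

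Let $u_1,\dots,u_t$ be any $B$-basis of $F$, and let $U$ be any $s$-dimensional subspace. By (2), the image $L_U(F)$ is a subspace of dimension $t-s$. Write $V^\perp$ for the orthogonal complement of $V$ under the nondegenerate form $\operatorname{Tr}(xy)$.

**Construction III** ([1, Theorem 4]). Here $g_i(x)=L_U(u_ix)/x$. For $\alpha\neq0$, the values $g_i(\alpha)$ span $\alpha^{-1}L_U(F)$. Thus $\ker T_\alpha=\alpha W$, where $W=L_U(F)^\perp$ has dimension $s$.

For this $W$, the maps $T_\alpha$ and $H(\cdot,\alpha)$ have the same kernel. Hence $T_\alpha$ has rank $t-s$, and $T_\alpha(c_\alpha)$ determines $H(c_\alpha,\alpha)$ linearly. Identity (3) completes the repair. In particular, the scheme of Section 2 downloads the same information as Construction III.

**Construction II** ([1, Theorem 3], which includes Construction I). Put $M=\prod_{u\in U\setminus\{0\}}u^{-1}$. Here

$$
g_i(x)=u_i\prod_{u\in U\setminus\{0\}}(x+u_i/u)=M\,x^{q^s}L_U(u_i/x).
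$$

As before, $\ker T_\alpha=\alpha^{-q^s}W$, where now $W=(M\,L_U(F))^\perp$. So $T_\alpha$ has rank $t-s$. With the coefficients $a_i$ of $L_W$, set

$$
\widetilde H(y,x)=\sum_{i=0}^s a_i\bigl(y\,x^{q^s-q^{s-i}}\bigr)^{q^i}.
$$

Exactly as in (3), we have $\sum_{\alpha\in A}\widetilde H(c_\alpha,\alpha)=0$. For $\alpha\ne0$, the map $\widetilde H(y,\alpha)=\alpha^{-q^s}L_W(\alpha^{q^s}y)$ has the same kernel as $T_\alpha$. The downloads therefore determine the remaining term $\widetilde H(c_0,0)=a_0c_0$. Since $a_0=\prod_{w\in W\setminus\{0\}}(-w)\ne0$, they determine $c_0$.

**The rounded lower bound** ([1, Proposition 1]). Inequality (5) holds for all $n$ and $r$. Take $K=B$ and put $d_\alpha=\operatorname{rank}D_\alpha\le b_\alpha$. Then (5) reads

$$
\sum_{\alpha\ne0}q^{-d_\alpha}\le\Lambda:=\frac{(n-1)+(r-1)(q^t-1)}{q^t}.
$$

Let $m=\lfloor\log_q((n-1)/\Lambda)\rfloor$. The function $d\mapsto q^{-d}$ is convex, so at every integer $d$ it lies on or above its secant through $m$ and $m+1$:

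$$
q^{-d}\ge q^{-m-1}+(m+1-d)\,(q^{-m}-q^{-m-1}).
$$

Summing over the helpers, and using that $\sum d_\alpha$ is an integer, gives

$$
\sum_{\alpha\ne0}b_\alpha\ \ge\ \sum_{\alpha\ne0}d_\alpha\ \ge\ (n-1)(m+1)-\left\lfloor\frac{\Lambda-(n-1)q^{-m-1}}{q^{-m}-q^{-m-1}}\right\rfloor .
$$

This is the bound of [1, Proposition 1].

## 5. Credits

The use of subspace polynomials for repair is due to Dau and Milenkovic [1]. For $s=t-1$ and $W=\ker\operatorname{Tr}$, the $q$-th power of (3) gives $c_0=-\sum_{\alpha\neq0}\alpha\operatorname{Tr}(c_\alpha/\alpha)$, which is the Guruswami–Wootters scheme [2] written as one equation. Raising different equations to different Frobenius powers is a familiar device; Berman et al. [4] use it, within the trace framework, to prove a duality between repair schemes. Setting $k-1$ helpers to zero, as in Section 3, is the idea behind the cut-set bound [10].
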